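\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\ORr}{P \, | \, r_j, \, or\text{-}prec \, | \, C_{\max}}
\newcommand{\ORn}{P \, | \, or\text{-}prec \, | \, C_{\max}}

\begin{document}

\title{The Approximation Threshold for Makespan Minimization\\ with OR-Precedence Constraints is $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-preemptive makespan minimization on identical parallel machines when a job may start as soon as one of its predecessors has finished. The best previous bounds for this problem are an approximation ratio of $2-1/m$, attained by List Scheduling, and NP-hardness below $4/3$. We improve both bounds and close the gap. For every $\varepsilon>0$, we give a deterministic $(3/2+\varepsilon)$-approximation algorithm, which also handles release dates. It rests on the fact that replacing the precedence constraints by earliest start times loses at most a factor of $3/2$. We also prove that a ratio of $3/2-\varepsilon$ is NP-hard, even with only two different processing times and without release dates. The reduction is from a bicriteria version of the asymmetric $k$-center problem.
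\end{abstract}

\noindent{\bfseries\sffamily MSC classes:} 90B35; 68W25; 68Q17

\section{Introduction}\label{sec:intro}

This paper is about minimizing the length of a schedule on identical parallel machines under OR-precedence constraints.
An instance consists of $m$ machines, a set $N$ of jobs with integer processing times $p_j \geq 1$ and release dates $r_j \geq 0$, and a directed graph $G=(N,E)$, which may contain cycles.
The number of machines is part of the input, and we may assume $m \leq \abs{N}$.
We write $\mathcal{P}(j) := \{k \in N \mid (k,j) \in E\}$ for the set of \emph{predecessors} of job $j$.
We also use the abbreviations $p(X) := \sum_{j \in X} p_j$ and $[n] := \{1,\dots,n\}$.

A \emph{schedule} gives every job $j$ a machine and a start time $S_j \geq 0$.
The job then runs during $[S_j,C_j)$, where $C_j := S_j + p_j$, and no machine may run two jobs at once.
The schedule is \emph{feasible} if every job $j$ satisfies (i) $S_j \geq r_j$, and (ii) $S_j \geq C_k$ for at least one $k \in \mathcal{P}(j)$, unless $\mathcal{P}(j) = \emptyset$.
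Feasible schedules exist exactly if every job can be reached in $G$ from a job without predecessors, and we assume this throughout.
We look for a feasible schedule of minimum \emph{makespan} $C_{\max} := \max_j C_j$.
In three-field notation~\cite{GLLR79,Happach21}, this is the problem $\ORr$.

\paragraph*{Known Bounds.}
With classical precedence constraints, also called AND-constraints, a job has to wait for all of its predecessors.
Graham's List Scheduling~\cite{Graham66} is a $(2-\frac1m)$-approximation in that setting.
Svensson~\cite{Svensson11} ruled out every constant below $2$ under a variant of the Unique Games Conjecture.

Gillies and Liu~\cite{GilliesLiu95} extended the factor of $2$ to acyclic instances with both AND- and OR-constraints.
Erlebach, K\"a\"ab and M\"ohring~\cite{EKM03} removed the assumption that the graph is acyclic.
The work closest to ours is that of Happach~\cite{Happach21}.
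He proved that List Scheduling is a $(2-\frac1m)$-approximation for $\ORr$, and that a ratio of $\frac43-\varepsilon$ is NP-hard.
We know of no later improvement of either bound.
In particular, it has been open whether OR-constraints allow any constant ratio below Graham's factor of $2$.

\paragraph*{A New Approximation Algorithm.}
Our first theorem shows that they do.

\begin{theorem}\label{thm:algorithm}
For every $\varepsilon>0$, the problem $\ORr$ has a deterministic polynomial-time $(\frac32+\varepsilon)$-approximation algorithm.
\end{theorem}

The \emph{head} $h_j$ of job $j$ is the earliest time at which $j$ could start if there were infinitely many machines.
In the \emph{head relaxation}, we drop the precedence constraints and only require $S_j \geq h_j$ for all jobs.
This is an instance of $P \, | \, r_j \, | \, C_{\max}$, for which Hall and Shmoys~\cite{HallShmoys89} gave a polynomial-time $(1+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$.
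Theorem~\ref{thm:algorithm} follows by combining their algorithm with the next result, which is proved in Sections~\ref{sec:forest} and~\ref{sec:restore}.

\begin{theorem}\label{thm:relaxation}
Given a schedule of makespan $T$ for the head relaxation, one can compute a feasible schedule of makespan at most $\frac32 T$ in polynomial time.
\end{theorem}

The factor in Theorem~\ref{thm:relaxation} is tight.
Let $L \leq m$, and take $m$ independent jobs of length $L$ together with one chain of $L$ unit jobs.
The head relaxation has a schedule of makespan $L+1$, which runs all unit jobs in parallel at the end.
In a feasible schedule of makespan $C<2L$, the long jobs occupy all machines during $[C-L,L)$.
The chain has to fit into the remaining $2(C-L)$ units of time, so $C \geq \frac32 L$.

\paragraph*{A Matching Lower Bound.}
No other polynomial-time method does better, unless P${}={}$NP.
The following theorem is proved in Section~\ref{sec:hardness}.

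\begin{theorem}\label{thm:hardness}
Let $L \geq 3$ be a fixed integer.
For instances of $\ORn$ with an acyclic graph and $p_j \in \{1,L\}$, it is NP-hard to distinguish between an optimal makespan of at most $L+1$ and an optimal makespan of more than $\frac{3L-1}{2}$.
Hence, for every $\varepsilon>0$, it is NP-hard to approximate $\ORn$ within $\frac32-\varepsilon$.
\end{theorem}

\paragraph*{Further Related Work.}
Johannes~\cite{Johannes05} solved the problem with unit processing times and without release dates in polynomial time.
Happach~\cite{Happach21} did the same for the preemptive problem with release dates.
He showed that, with preemption, nothing is lost if each job keeps only a predecessor that can finish earliest.
We use the same forest of arcs.
Earliest start times in general AND/OR-networks were studied by M\"ohring, Skutella and Stork~\cite{MSS04}.

For classical precedence constraints that form an in-tree, scheduling along critical paths is optimal for unit jobs~\cite{Hu61}.
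With arbitrary processing times, this rule exceeds the preemptive optimum by at most $\max_j p_j$, as shown by Kaufman~\cite{Kaufman74}.
A bound of this kind gives the factor $\frac32$ only if no job is longer than half of the optimal makespan.
The difficulty in Theorem~\ref{thm:relaxation} comes from the longer jobs.

\paragraph*{Techniques.}
We reverse time, so that the forest becomes an in-forest and the heads become deadlines.
In the relaxed schedule, at most one job per machine straddles time $\frac T2$.
Postponing these jobs frees the first half of the schedule for List Scheduling.
However, a long chain may be delayed there, and then its last job no longer fits in front of any postponed job.
We therefore set aside one machine for each chain that is at risk.
Once the delay is known, we use this machine in one of two ways.
Either it processes the whole chain, or it runs its own long job first and takes the last job of the chain afterwards.
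In the second case, the rest of the chain extends far enough beyond time $\frac T2$ to make up for the capacity of the machine that was set aside.

For the lower bound, we start from the example above and let only a few out of many chains pass through the blocked interval.
These chains have to enable all others, which amounts to choosing centers in a directed graph.
The hard graphs come from the layered construction of Chuzhoy et al.~\cite{Chuzhoy05} for the asymmetric $k$-center problem.

\section{From OR-Precedence Constraints to Forests with Deadlines}\label{sec:forest}

The heads satisfy $h_j = r_j$ if $\mathcal{P}(j) = \emptyset$, and
\begin{equation}\label{eq:heads}
h_j = \max\Big\{ r_j, \ \min_{k \in \mathcal{P}(j)} (h_k + p_k) \Big\}
\end{equation}
otherwise.
They can be computed as in Dijkstra's algorithm, by fixing the jobs in order of non-decreasing $h_j+p_j$; see also~\cite{EKM03,Happach21}.
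By induction over the start times, every feasible schedule has $S_j \geq h_j$ for all $j$.
So the optimum of the head relaxation is a lower bound on the optimal makespan.

If $\mathcal{P}(j) \neq \emptyset$, we fix a job $\pi(j)$ that attains the minimum in~(\ref{eq:heads}).
We call it the \emph{parent} of~$j$, and we call $j$ a \emph{child} of $\pi(j)$.
Since $h_j \geq h_{\pi(j)} + p_{\pi(j)} > h_{\pi(j)}$, this defines a forest.
The \emph{descendants} of a job are its children, their children, and so on; they do not include the job itself.

Suppose that we are given a schedule of makespan $T$ for the head relaxation.
We scale all times so that $T=2$, and we define the \emph{deadline} and the \emph{latest start} of job $j$ by
\[
d_j := 2 - h_j \qquad \text{and} \qquad u_j := d_j - p_j .
\]
These numbers satisfy
\begin{equation}\label{eq:deadlines}
0 \leq u_j < d_j \leq 2 \quad \text{for all jobs } j, \qquad d_k \leq u_j \quad \text{for every child } k \text{ of } j .
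\end{equation}
Now reflect the given schedule, by mapping time $x$ to time $2-x$.
We obtain a schedule in which every job $j$ starts by time $u_j$, and we refer to it as the \emph{relaxed schedule}.
Its existence shows that $p(N) \leq 2m$.

A set of jobs is \emph{closed} if it contains all children of its jobs.
A schedule for a closed set is \emph{good} if every job $j$ starts
\begin{enumerate}[(a)]
\item no earlier than the completion of each of its children, and
\item no later than time $u_j+1$.
\end{enumerate}
Release dates play no role in this definition.

\begin{lemma}\label{lem:key}
Given the relaxed schedule, one can compute a good schedule for $N$ in polynomial time.
\end{lemma}

Lemma~\ref{lem:key} is the subject of Section~\ref{sec:restore}.
We first derive the two theorems from it.

\begin{proof}[Proof of Theorems~\ref{thm:algorithm} and~\ref{thm:relaxation}]
Take a good schedule for $N$ and reflect it, this time by mapping $x$ to $3-x$.
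Job $j$ then starts at $3-C_j$ and completes at $3-S_j \leq 3$.
By~(b), we have $3-C_j \geq 2-d_j = h_j \geq r_j$.
By~(a), the parent of $j$ completes at $3-S_{\pi(j)} \leq 3-C_j$.
So the reflected schedule is feasible, and its makespan is at most $3 = \frac32 T$.
This is Theorem~\ref{thm:relaxation}.
For Theorem~\ref{thm:algorithm}, we apply it to a $(1+\frac23\varepsilon)$-approximate schedule for the head relaxation, computed by the algorithm of~\cite{HallShmoys89}.
\end{proof}

\section{Restoring the Precedence Constraints}\label{sec:restore}

We now prove Lemma~\ref{lem:key}.
Call a job $j$ \emph{urgent} if $u_j<1$.
By~(\ref{eq:deadlines}), the urgent jobs form a closed set.
Sections~\ref{sec:classify} and~\ref{sec:urgent} construct a good schedule for this set, and Section~\ref{sec:rest} adds the other jobs.

\subsection{Classifying the Urgent Jobs}\label{sec:classify}

The \emph{height} of a job $j$ is $q_j := 0$ if $j$ has no children, and $q_j := \max\{q_k + p_k \mid \pi(k) = j\}$ otherwise.
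Induction with~(\ref{eq:deadlines}) gives
\begin{equation}\label{eq:height}
q_j \leq u_j \qquad \text{for all } j \in N .
\end{equation}

All urgent jobs start before time $1$ in the relaxed schedule.
So at most one urgent job on machine $i$ completes after time $1$.
If there is such a job, we call it the \emph{anchor} $b_i$ of machine $i$, and we set $a_i := u_{b_i}$.
If there is none, we set $a_i := 1$.
In both cases $0 \leq a_i \leq 1$.

Let $I$ be the set of urgent jobs that are not anchors.
The jobs of $I$ on machine $i$ complete by time $a_i$ in the relaxed schedule.
Therefore,
\begin{equation}\label{eq:inner}
p(I) \leq \sum_{i=1}^m a_i \leq m .
\end{equation}
A job $j \in I$ is \emph{tall} if $q_j+p_j>1$, and \emph{low} otherwise.

Anchors have a deadline greater than $1$, and so do tall jobs, by~(\ref{eq:height}).
By~(\ref{eq:deadlines}), none of these jobs has an urgent parent.
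This has two consequences.
First, all descendants of an urgent job are low.
Second, no anchor or tall job is a descendant of another one, so their sets of descendants are pairwise disjoint.
Let $A_i$ be the set of descendants of $b_i$, with $A_i := \emptyset$ if machine $i$ has no anchor, and let $w_i := p(A_i)$.

Let $j_1,\dots,j_K$ be the tall jobs, ordered so that $q_{j_1} \geq \dots \geq q_{j_K}$.
For $i \in [K]$, start at $j_i$ and repeatedly move to a child that attains the maximum in the definition of the height.
Let $Q_i$ be the chain of descendants of $j_i$ visited in this way.
Then $p(Q_i) = q_{j_i}$.
More generally, the jobs of $Q_i$ below any $k \in Q_i \cup \{j_i\}$ have total length $q_k$.
We write
\[
D_i := q_{j_i} + p_{j_i} > 1 .
\]
The sets $Q_i \cup \{j_i\}$ are disjoint subsets of $I$, so~(\ref{eq:inner}) implies $K<m$.

The first $z$ tall jobs will each get a machine of their own, where $z$ is chosen as follows.
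For $z \in \{0,\dots,K\}$, the \emph{residents} of machine $i$ are those among $j_{z+1},\dots,j_K$ that run on machine $i$ in the relaxed schedule.
Let $c_i(z) \leq a_i$ be their total length, and set
\[
\ell_i(z) := a_i - c_i(z) \in [0,1], \qquad y_i(z) := \ell_i(z) - w_i .
\]
Let $Y(z)$ be the $(z+1)$-st largest of the numbers $y_1(z),\dots,y_m(z)$, which exists because $K<m$.
We fix the smallest $z$ such that
\begin{equation}\label{eq:choice}
z = K \qquad \text{or} \qquad q_{j_{z+1}} + Y(z) \leq 1 .
\end{equation}
From now on we omit the argument $z$, and we renumber the machines so that $y_1 \geq \dots \geq y_m$.

\begin{lemma}\label{lem:choice}
Every resident $j$ satisfies $q_j + y_{z+1} \leq 1$.
Every $i \in [z]$ satisfies $y_i > 1-q_{j_i} > 0$.
\end{lemma}

\begin{proof}
The first statement follows from~(\ref{eq:choice}) and the order of the tall jobs.
For the second, let $z \geq 1$.
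Since $z$ is minimal, $q_{j_z} + Y(z-1) > 1$.
No value $y_i(\cdot)$ decreases when its argument grows, so $Y(z-1) \leq y_z$.
For $i \leq z$, this gives $q_{j_i} + y_i \geq q_{j_z} + y_z > 1$.
Finally, $q_{j_i} \leq u_{j_i} < 1$.
\end{proof}

\subsection{Scheduling the Urgent Jobs}\label{sec:urgent}

Our procedure for the urgent jobs, Algorithm 1, uses the machines $z+1,\dots,m$ as a common \emph{pool}.
It runs List Scheduling on the pool.
That is, a pool machine is never left idle while there is an unstarted pool job all of whose children are complete.

Initially, the pool jobs are the set $H$ of all low jobs outside $A_1 \cup \dots \cup A_m \cup Q_1 \cup \dots \cup Q_z$.
Let $s \geq 0$ be the first time at which fewer than $m-z$ jobs of $H$ are running.
At this time, Algorithm~1 determines the set
\begin{equation}\label{eq:Z}
Z := \{ i \in [z] \mid s + D_i > 1 + \ell_i \}
\end{equation}
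and enlarges the set of pool jobs to
\[
H^+ := H \ \cup \ \bigcup_{i \in Z} Q_i \ \cup \bigcup_{i \in [m] \setminus Z} A_i .
\]
List Scheduling then continues from time $s$, with priority given to the jobs of $H$.
Let $t \geq s$ be the first time at which fewer than $m-z$ jobs of $H^+$ are running.

Both sets of pool jobs are closed, so this is well defined.
Indeed, the parent of a job in $A_i$ lies in $A_i \cup \{b_i\}$, and the parent of a job in $Q_i$ lies in $Q_i \cup \{j_i\}$.
Hence $H$ is closed.
Moreover, each $A_i$ is closed, and every descendant of $j_i$ outside $Q_i$ belongs to $H$.
Hence $H^+$ is closed.

Lemma~\ref{lem:fit} below shows that the pool jobs can be assigned to the pool machines, with unchanged start times, so that each machine $i>z$ is free from time $1+\ell_i$ on.
Algorithm~1 takes such an assignment and places the remaining urgent jobs by three rules.
Anchors that do not exist are skipped.
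\begin{enumerate}[(R1)]
\item Each machine $i \in [z] \setminus Z$ processes the chain $Q_i$ from the bottom up, followed by $j_i$, during $[s,s+D_i)$.
\item Each machine $i \in [m] \setminus Z$ processes its residents during $[1+\ell_i,1+a_i)$, and starts its anchor at time $1+a_i$.
\item Each machine $i \in Z$ processes $A_i$ during $[0,w_i)$, children before parents, and starts its anchor at time $w_i$. It processes its residents during $[2-y_i-c_i,2-y_i)$, and starts $j_i$ at time $u_{j_i}+1$.
\end{enumerate}
In this way, every urgent job is placed exactly once.
We begin the analysis with the pool.
The next lemma uses a familiar property of in-forests, see~\cite{Hu61,Kaufman74}: completing a job makes at most one new job available.

\begin{lemma}\label{lem:pool}
The schedule on the pool has the following properties.
\begin{enumerate}[(i)]
\item We have $s \leq y_{z+1} \leq 1$, and every $k \in H$ starts by time $s+q_k$.
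\item Every $k \in H^+$ starts by time $t+q_k$.
\item The pool jobs can be assigned to the pool machines, with unchanged start times, so that each machine $i>z$ is busy exactly during an interval $[0,f_i)$ with $t \leq f_i \leq t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All pool machines process jobs of $H$ during $[0,s)$.
Using~(\ref{eq:inner}) and $D_i > 1 \geq y_i$, we get
\[
(m-z)\, s \leq p(H) = p(I) - \sum_{i=1}^m (c_i + w_i) - \sum_{i=1}^z D_i \leq \sum_{i=1}^m y_i - \sum_{i=1}^z y_i \leq (m-z)\, y_{z+1} .
\]
At time $s$, every unfinished job of $H$ whose children are complete is running.
If a job of $H$ becomes available later, then one of its children releases a pool machine at that moment.
Distinct jobs have distinct children, and $H$ has priority, so the job starts at once.
Thus $k \in H$ starts no later than the maximum of $s$ and the completion times of its children.
Induction gives $S_k \leq s+q_k$, which proves~(i).

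At a time $x \geq s$, call a job of $H^+$ \emph{open} if it is unfinished and all of its children are complete.
A completion removes one open job and creates at most one.
So the number of open jobs does not increase from time $s$ on.
The number of running jobs is the minimum of this number and $m-z$.
In particular, no open job has to wait from time $t$ on, and the same induction as before gives~(ii).

It also follows that the number of running pool jobs is non-increasing on $[0,\infty)$.
At every positive time, the jobs that start can therefore be given machines that are released at that time.
Then each machine is busy during an initial interval $[0,f_i)$, and $f_i \geq t$.
All pool jobs are low, so~(ii) yields $C_k \leq t+q_k+p_k \leq t+1$ for all $k \in H^+$.
This proves~(iii).
\end{proof}

The next lemma is the main step.
It explains why the chains $Q_i$ with $i \in Z$ are held back until time $s$.

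\begin{lemma}\label{lem:fit}
We have $t \leq 1$.
Moreover, the job sequences of Lemma~\ref{lem:pool}(iii) can be permuted among the pool machines so that $f_i \leq 1+\ell_i$ for all $i>z$.
\end{lemma}

\begin{proof}
Let $W := \sum_{i>z} \min\{f_i,1\}$ be the amount of work that the pool does before time $1$.
By~(\ref{eq:inner}),
\[
p(H^+) = p(I) - \sum_{i=1}^m c_i - \sum_{i \in [z] \setminus Z} D_i - \sum_{i \in Z} (p_{j_i} + w_i) \leq \sum_{i=1}^m \ell_i - \sum_{i \in [z] \setminus Z} D_i - \sum_{i \in Z} p_{j_i} .
\]
For $i \in Z$, the jobs of $Q_i$ run one at a time, and none of them starts before time $s \leq 1$.
So at most $1-s$ units of their total length $q_{j_i}$ are processed before time $1$.
We obtain
\begin{equation}\label{eq:work}
W \leq p(H^+) - \sum_{i \in Z} (q_{j_i} + s - 1) \leq \sum_{i=1}^m \ell_i - \sum_{i \in [z] \setminus Z} D_i - \sum_{i \in Z} (s + D_i - 1) \leq \sum_{i>z} \ell_i .
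\end{equation}
The last step uses $D_i > 1 \geq \ell_i$ for $i \in [z] \setminus Z$, and~(\ref{eq:Z}) for $i \in Z$.

If $z \geq 1$, the last step is strict, so $W<m-z$ and hence $t<1$.
If $z=0$, then $mt \leq p(H^+) \leq m$.
So $t \leq 1$ in either case.

If $t=1$, then $W=m-z$, and~(\ref{eq:work}) forces $\ell_i=1$ for all $i>z$.
Since $f_i \leq t+1 = 2$, there is nothing left to show.
Suppose that $t<1$.
Let $n_1$ be the number of indices $i>z$ with $f_i>1$, and let $n_2$ be the number of indices $i>z$ with $\ell_i \geq t$.
Then
\[
(m-z)\, t + n_1 (1-t) \leq W \leq \sum_{i>z} \ell_i \leq (m-z)\, t + n_2 (1-t) ,
\]
so $n_1 \leq n_2$.
We move the $n_1$ sequences that end after time $1$ to machines with $\ell_i \geq t$.
They end by time $t+1 \leq 1+\ell_i$.
The other sequences end by time $1$ and fit on any of the remaining pool machines.
\end{proof}

\begin{lemma}\label{lem:urgent}
Algorithm 1 computes a good schedule for the urgent jobs in polynomial time.
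\end{lemma}

\begin{proof}
All steps clearly take polynomial time.
We first check that no jobs overlap.
A machine $i \notin Z$ is free from time $1+\ell_i$ on before~(R2) is applied.
This follows from~(\ref{eq:Z}) if $i \leq z$, and from Lemma~\ref{lem:fit} if $i>z$.
The interval for its residents has length $a_i-\ell_i=c_i$.
On a machine $i \in Z$, the residents begin at time
\begin{equation}\label{eq:residents}
2 - y_i - c_i = w_i + (2 - a_i) \geq w_i + 1 .
\end{equation}
The anchor is complete by then, since $p_{b_i} = d_{b_i} - a_i \leq 2-a_i$.
The residents end at time $2-y_i < q_{j_i}+1 \leq u_{j_i}+1$, by Lemma~\ref{lem:choice} and~(\ref{eq:height}).
So they do not overlap with $j_i$.

Next, we verify condition~(b).
A pool job $k$ starts by time $t+q_k$, and a job $k$ placed by~(R1) starts at time $s+q_k$.
Both times are at most $u_k+1$, because $s \leq t \leq 1$.
The anchors in~(R2) and the jobs $j_i$ in~(R3) start exactly one unit after their latest start.
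For $i \in Z$, we have $y_i>0$, so $w_i<\ell_i \leq 1$, and the anchor and the jobs of $A_i$ start before time $1$.
Finally, every resident $j$ completes by time $2<d_j+1$.

It remains to verify condition~(a).
It holds by construction for the pool jobs, and for $A_i$ and $b_i$ with $i \in Z$.
If a job $j$ starts at time $u_j+1$, then~(b) and~(\ref{eq:deadlines}) show that each child $k$ is complete by time $d_k+1 \leq u_j+1$.
This covers the anchors in~(R2) and the jobs $j_i$ in~(R3).

A job $j$ placed by~(R1) starts at time $s+q_j$.
Each child $k$ of $j$ either precedes it on the same machine or belongs to $H$.
In the second case, $C_k \leq s+q_k+p_k \leq s+q_j$, by Lemma~\ref{lem:pool}(i).

The children of a resident $j$ all belong to $H$.
By Lemmas~\ref{lem:choice} and~\ref{lem:pool}(i), they are complete by time $s+q_j \leq y_{z+1}+q_j \leq 1$.
By~(R2) and~(\ref{eq:residents}), no resident starts before time $1$.
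\end{proof}

\subsection{Adding the Remaining Jobs}\label{sec:rest}

The schedule of Algorithm 1 may contain a lot of idle time.
We remove it, and insert the missing jobs, with the serial scheduling scheme known from project scheduling, see~\cite{Kolisch96}.
Here it suffices to choose start times such that at most $m$ jobs run at any moment.
Machines can then be assigned greedily in order of the start times.

Algorithm 2 lists the urgent jobs by non-decreasing start time in the schedule of Algorithm~1.
It appends the other jobs by non-decreasing $u_j$.
Every job appears after its children in this list.
Beginning with an empty schedule, the algorithm then places the jobs one by one.
Job $j$ receives the smallest start time $x \geq 0$ such that all of its children are complete at time $x$, and fewer than $m$ of the jobs placed so far run at each moment of $[x,x+p_j)$.
This time is either $0$ or the completion time of a job placed earlier, so it can be found in polynomial time.

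\begin{lemma}\label{lem:rest}
Algorithm 2 computes a good schedule for $N$.
\end{lemma}

\begin{proof}
Only condition~(b) needs a proof.
We show by induction that no urgent job $j$ starts later than its start time $S_j$ in the schedule of Algorithm~1.
The children of $j$ have not been delayed, so they are complete at time $S_j$.
Suppose that a job $k$ placed before $j$ now runs at some time $x \geq S_j$.
In the old schedule, $k$ starts by time $S_j$ and completes no earlier than it does now.
So it also runs at time $x$ in the old schedule.
For $x \in [S_j,S_j+p_j)$, there are at most $m-1$ such jobs.
Hence $S_j$ is a possible start time for $j$, and~(b) holds for the urgent jobs.

We claim that, after every step of Algorithm 2, the number of running jobs is a non-increasing function of time.
Otherwise, there is a time $x>0$ at which more jobs start than complete.
Then fewer than $m$ jobs run just before $x$.
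Every job has at most one parent, so some job $j$ that starts at $x$ has no child that completes at $x$.
This job could start slightly earlier.
It could also have done so when it was placed, since only a subset of the jobs was present then.
This contradicts the choice of its start time and proves the claim.

Since $p(N) \leq 2m$, the claim implies that fewer than $m$ jobs run at any time $x \geq 2$.
Now consider the step in which a job $j$ that is not urgent is placed.
By induction and~(\ref{eq:deadlines}), its children are complete by time $u_j+1$.
As $u_j+1 \geq 2$, this is a possible start time for $j$, and~(b) follows.
\end{proof}

Lemmas~\ref{lem:urgent} and~\ref{lem:rest} establish Lemma~\ref{lem:key}, and with it Theorems~\ref{thm:algorithm} and~\ref{thm:relaxation}.

\section{NP-Hardness of Approximation}\label{sec:hardness}

The proof of Theorem~\ref{thm:hardness} starts from a gap version of the asymmetric $k$-center problem.
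We need that the radius stays large even if the number of centers is multiplied by a constant.

\begin{lemma}\label{lem:centers}
Let $L \geq 3$ be a fixed integer.
Given a directed acyclic graph with vertex set $V$ and an integer $k \geq 1$, it is NP-hard to distinguish between the following two cases.
\begin{enumerate}[(i)]
\item There is a set $X \subseteq V$ with $\abs{X} \leq k$ such that every vertex outside $X$ has an in-neighbor in~$X$.
\item For every set $X \subseteq V$ with $\abs{X} \leq Lk$, some vertex cannot be reached from $X$ by a path with at most $2L$ arcs.
\end{enumerate}
\end{lemma}

The construction behind Lemma~\ref{lem:centers} is due to Chuzhoy et al.~\cite{Chuzhoy05}.
Appendix~\ref{app:hardness} contains a proof of the exact form stated here.
The new part of this section is the following reduction to scheduling.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
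Take a graph and an integer $k$ as in Lemma~\ref{lem:centers}.
For each $v \in V$, create $L$ unit jobs $v_1,\dots,v_L$, with $\mathcal{P}(v_1) = \emptyset$ and
\[
\mathcal{P}(v_i) = \{v_{i-1}\} \cup \{u_L \mid u \text{ is an in-neighbor of } v\} \qquad \text{for } i = 2,\dots,L .
\]
Add $L\abs{V}$ \emph{long} jobs of length $L$ that have no predecessors or successors, and let $m := L\abs{V}+k$.
All release dates are $0$, and the precedence graph is acyclic.

Suppose that case~(i) holds.
During $[0,L)$, run all long jobs, and run the chains $v_1,\dots,v_L$ with $v \in X$ on the other $k$ machines.
At time $L$, every remaining job has a completed predecessor or has no predecessors.
There are fewer than $m$ of these jobs, so they can all run during $[L,L+1)$.
The makespan is at most $L+1$.

Now suppose that there is a feasible schedule of makespan $C \leq \frac{3L-1}{2}$.
We show that case~(ii) does not hold.
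Let $X$ be the set of vertices $v$ whose jobs are processed in chain order, that is, $S_{v_i} \geq C_{v_{i-1}}$ for $i=2,\dots,L$.

We have $L \leq C < 2L$, and every long job runs throughout the window $[C-L,L)$.
This leaves $k$ machines for unit jobs in the window, which do at most $Lk$ units of work there.
The part of $[0,C)$ outside the window has length $2(C-L) \leq L-1$.
The $L$ jobs of a vertex in $X$ run at disjoint times, so at least one unit of their work falls into the window.
Therefore, $\abs{X} \leq Lk$.

Let $v \notin X$, and let $i$ be the largest index with $S_{v_i} < C_{v_{i-1}}$.
Since the schedule is feasible, $v$ has an in-neighbor $u$ with $C_{u_L} \leq S_{v_i}$.
By the choice of $i$, we get
\[
C_{u_L} + 1 \leq C_{v_i} \leq C_{v_L} .
\]
If $u \notin X$, we repeat the argument with $u$ in place of $v$.
The completion time of the last job of the chain drops by at least $1$ in each step, so we arrive in $X$ after fewer than $C<2L$ steps.
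Hence every vertex can be reached from $X$ by a path with at most $2L$ arcs, and case~(ii) does not hold.

The last statement of the theorem follows because $\frac{3L-1}{2(L+1)}$ tends to $\frac32$ as $L$ grows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless P${}={}$NP, the approximation threshold of makespan minimization with OR-precedence constraints is exactly $\frac32$, with or without release dates.
The algorithm commits to one predecessor per job at the outset and never looks at the other arcs again.
By Theorem~\ref{thm:hardness}, no polynomial-time way of using those arcs improves the worst-case constant.

Two questions remain.
The $\varepsilon$ in Theorem~\ref{thm:algorithm} comes only from solving the head relaxation, and we do not know whether the ratio $\frac32$ itself can be attained.
Also, the reduction in Section~\ref{sec:hardness} uses a growing number of machines.
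For fixed $m \geq 2$ the problem is strongly NP-hard, already for disjoint chains~\cite{DLY91}, but our lower bound does not exclude an approximation scheme in that case.

\begin{thebibliography}{99}
\small

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM} 45 (1998), 501--555.

\bibitem{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP.
\emph{Journal of the ACM} 45 (1998), 70--122.

\bibitem{Chuzhoy05}
J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer and J.~Naor.
Asymmetric $k$-center is $\log^* n$-hard to approximate.
\emph{Journal of the ACM} 52 (2005), 538--551.

\bibitem{DGK02}
I.~Dinur, V.~Guruswami and S.~Khot.
Vertex cover on $k$-uniform hypergraphs is hard to approximate within factor $(k-3-\varepsilon)$.
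\emph{Electronic Colloquium on Computational Complexity}, TR02-027, 2002.

\bibitem{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
\emph{SIAM Journal on Computing} 34 (2005), 1129--1146.

\bibitem{DLY91}
J.~Du, J.~Y.-T.~Leung and G.~H.~Young.
Scheduling chain-structured tasks to minimize makespan and mean flow time.
\emph{Information and Computation} 92 (1991), 219--236.

\bibitem{EKM03}
T.~Erlebach, V.~K\"a\"ab and R.~H.~M\"ohring.
Scheduling AND/OR-networks on identical parallel machines.
In \emph{Proceedings of WAOA 2003}, LNCS 2909, 123--136.

\bibitem{Feige98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM} 45 (1998), 634--652.

\bibitem{GilliesLiu95}
D.~W.~Gillies and J.~W.-S.~Liu.
Scheduling tasks with AND/OR precedence constraints.
\emph{SIAM Journal on Computing} 24 (1995), 797--810.

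\bibitem{Graham66}
R.~L.~Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal} 45 (1966), 1563--1581.

\bibitem{GLLR79}
R.~L.~Graham, E.~L.~Lawler, J.~K.~Lenstra and A.~H.~G.~Rinnooy Kan.
Optimization and approximation in deterministic sequencing and scheduling: a survey.
\emph{Annals of Discrete Mathematics} 5 (1979), 287--326.

\bibitem{HallShmoys89}
L.~A.~Hall and D.~B.~Shmoys.
Approximation schemes for constrained scheduling problems.
In \emph{Proceedings of FOCS 1989}, 134--139.

\bibitem{Happach21}
F.~Happach.
Makespan minimization with OR-precedence constraints.
\emph{Journal of Scheduling} 24 (2021), 319--328.
Earlier version: arXiv:1907.08111.

\bibitem{Hu61}
T.~C.~Hu.
Parallel sequencing and assembly line problems.
\emph{Operations Research} 9 (1961), 841--848.

\bibitem{Johannes05}
B.~Johannes.
On the complexity of scheduling unit-time jobs with OR-precedence constraints.
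\emph{Operations Research Letters} 33 (2005), 587--596.

\bibitem{Kaufman74}
M.~T.~Kaufman.
An almost-optimal algorithm for the assembly line scheduling problem.
\emph{IEEE Transactions on Computers} C-23 (1974), 1169--1174.

\bibitem{Kolisch96}
R.~Kolisch.
Serial and parallel resource-constrained project scheduling methods revisited: theory and computation.
\emph{European Journal of Operational Research} 90 (1996), 320--333.

\bibitem{MSS04}
R.~H.~M\"ohring, M.~Skutella and F.~Stork.
Scheduling with AND/OR precedence constraints.
\emph{SIAM Journal on Computing} 33 (2004), 393--415.

\bibitem{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing} 27 (1998), 763--803.

\bibitem{Svensson11}
O.~Svensson.
Hardness of precedence constrained scheduling on identical machines.
\emph{SIAM Journal on Computing} 40 (2011), 1258--1274.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:hardness}}\label{app:hardness}

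The notation in this appendix is independent of Sections~\ref{sec:forest} and~\ref{sec:restore}.
A \emph{label cover} instance consists of a bipartite graph with sides $U$ and $U'$, a label set $[R]$, and a map $\varphi_e \colon [R] \to [R]$ for every edge $e$.
A labeling $\lambda \colon U \cup U' \to [R]$ \emph{satisfies} the edge $e=(x,y) \in U \times U'$ if $\varphi_e(\lambda(x)) = \lambda(y)$.
We use the following standard consequence of the PCP theorem~\cite{ALMSS98,AS98} and the parallel repetition theorem~\cite{Raz98}.
See~\cite{Feige98} for the degree conditions.

\begin{theorem}\label{thm:labelcover}
For every $\delta>0$, there are constants $R$ and $\Delta$ and a polynomial-time reduction from 3-SAT to label cover with label set $[R]$ such that the following holds.
All degrees are at most $\Delta$, and all vertices of $U$ have the same positive degree.
If the formula is satisfiable, some labeling satisfies all edges.
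Otherwise, no labeling satisfies more than a $\delta$-fraction of the edges.
\end{theorem}

The next lemma is a weak form of the hardness of hypergraph vertex cover~\cite{DGK02,DGKR05}, with an explicit bound on the number of hyperedges.
Its proof follows~\cite{DGK02}, and is shorter because we do not need small hyperedges.
A \emph{cover} is a set of vertices that meets every hyperedge.

\begin{lemma}\label{lem:hypergraph}
For every $\eta \in (0,1)$, there are a constant $B(\eta) \geq 1$ and a polynomial-time reduction from 3-SAT to hypergraphs such that the following holds.
If the hypergraph has $\nu$ vertices, then it has between $1$ and $B(\eta)\nu$ hyperedges, all non-empty.
If the formula is satisfiable, there is a cover of size at most $\eta\nu$.
Otherwise, every vertex set $J$ contains at least $\abs{J}-\eta\nu$ hyperedges.
\end{lemma}

\begin{proof}
Let $b := \lceil 1/\eta \rceil$ and $\kappa := b \ln (2/\eta)$, and apply Theorem~\ref{thm:labelcover} with some $\delta < \eta/(2\kappa^2)$.
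The vertex set of the hypergraph is $U \times [b]^R$.
For a non-empty set $F \subseteq [b]^R$, define
\[
\Lambda(F) := \{ \alpha \in [R] \mid f_\alpha \neq 1 \text{ for all } f \in F \} .
\]
Consider two edges $e=(x,y)$ and $e'=(x',y)$, possibly equal, and non-empty sets $F,F' \subseteq [b]^R$.
We make $(\{x\} \times F) \cup (\{x'\} \times F')$ a hyperedge whenever $\varphi_e(\Lambda(F)) \cap \varphi_{e'}(\Lambda(F')) = \emptyset$.
There are at most $\Delta^2 4^{b^R} \abs{U}$ hyperedges.
There is at least one, since $\Lambda([b]^R) = \emptyset$.

Suppose that a labeling $\lambda$ satisfies all edges.
The set $\{(x,f) \mid f_{\lambda(x)} = 1\}$ has size $\nu/b \leq \eta\nu$.
If it missed a hyperedge as above, we would have $\lambda(x) \in \Lambda(F)$ and $\lambda(x') \in \Lambda(F')$.
Then $\lambda(y)$ would lie in both $\varphi_e(\Lambda(F))$ and $\varphi_{e'}(\Lambda(F'))$, which is impossible.
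So this set is a cover.

Now let the formula be unsatisfiable.
Assume that some set $J_0$ with $\abs{J_0} \geq \eta\nu$ contains no hyperedge, and write $F_x := \{f \mid (x,f) \in J_0\}$.
Call $x \in U$ \emph{heavy} if $\abs{F_x} \geq \frac{\eta}{2} b^R$.
At least an $\frac{\eta}{2}$-fraction of $U$ is heavy.
For heavy $x$, we have $\frac{\eta}{2} \leq (1-\frac1b)^{\abs{\Lambda(F_x)}}$, and so $\abs{\Lambda(F_x)} \leq \kappa$.

For each $y \in U'$ with a heavy neighbor, fix an edge $e_y=(x_y,y)$ with $x_y$ heavy, and set $\Lambda_y := \varphi_{e_y}(\Lambda(F_{x_y}))$.
Since $J_0$ contains no hyperedge, $\varphi_e(\Lambda(F_x)) \cap \Lambda_y \neq \emptyset$ for every edge $e=(x,y)$ with $x$ heavy.
Label each heavy $x$ with a uniformly random element of $\Lambda(F_x)$, and each $y$ as above with a uniformly random element of $\Lambda_y$, independently.
Label the other vertices arbitrarily.
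Every edge at a heavy vertex is satisfied with probability at least $1/\kappa^2$.
All degrees in $U$ are equal, so the expected fraction of satisfied edges is at least $\eta/(2\kappa^2) > \delta$, a contradiction.

Finally, let $J$ be any vertex set, and delete one vertex from each hyperedge contained in $J$.
What remains of $J$ contains no hyperedge, so it has fewer than $\eta\nu$ vertices.
Hence $J$ contains at least $\abs{J}-\eta\nu$ hyperedges.
\end{proof}

All bounds in Lemma~\ref{lem:hypergraph} remain valid for a disjoint union of copies of the hypergraph, by summing over the copies.

\begin{proof}[Proof of Lemma~\ref{lem:centers}]
Let $g := 2L$ and $\eta_1 := \frac{1}{4gL}$, and let $\eta_{i+1} := \eta_i / B(\eta_i)$ for $i<g$.
These are constants.
Given a formula, apply Lemma~\ref{lem:hypergraph} once for each $\eta_i$.
Let the $i$-th hypergraph have $\nu_i$ vertices and $\mu_i$ hyperedges, and let $\mathcal{H}_i$ be the disjoint union of
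\[
4L \cdot \mu_1 \cdots \mu_{i-1} \cdot \nu_{i+1} \cdots \nu_g
\]
copies of it.
Each $\mathcal{H}_i$ has polynomial size.
For $i<g$, the number of hyperedges of $\mathcal{H}_i$ equals the number of vertices of $\mathcal{H}_{i+1}$, and we identify these two sets by an arbitrary bijection.

The directed graph consists of a root $o$ and layers $V_1,\dots,V_{g+1}$.
For $i \in [g]$, the layer $V_i$ is the vertex set of $\mathcal{H}_i$, and $V_{i+1}$ is its set of hyperedges.
There is an arc from $o$ to every vertex of $V_1$, and an arc from $v \in V_i$ to every hyperedge of $\mathcal{H}_i$ that contains $v$.
Write $n := \abs{V_1} \geq 4L$, and set $k := 1 + \lfloor \frac{n}{4L} \rfloor$.
Since $\abs{V_{i+1}} \leq B(\eta_i)\abs{V_i}$, the products $\eta_i\abs{V_i}$ are non-increasing in $i$.
Therefore,
\begin{equation}\label{eq:layers}
\sum_{i=1}^g \eta_i \abs{V_i} \leq g\, \eta_1 n = \frac{n}{4L} .
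\end{equation}

If the formula is satisfiable, let $X$ consist of $o$ and a cover of size at most $\eta_i\abs{V_i}$ of each $\mathcal{H}_i$.
Then $\abs{X} \leq k$, by~(\ref{eq:layers}), and every vertex other than $o$ has an in-neighbor in $X$.
This is case~(i).

If the formula is unsatisfiable, let $X$ be any set with $\abs{X} \leq Lk$.
Note that $Lk \leq L + \frac n4 \leq \frac n2$.
Let $J_i$ be the set of vertices in $V_i$ that cannot be reached from $X \setminus \{o\}$.
Then $J_1 = V_1 \setminus X$.
A hyperedge of $\mathcal{H}_i$ that is contained in $J_i$ belongs to $J_{i+1}$, unless it is in $X$.
By Lemma~\ref{lem:hypergraph},
\[
\abs{J_{i+1}} \geq \abs{J_i} - \eta_i\abs{V_i} - \abs{X \cap V_{i+1}} \qquad \text{for all } i \in [g] .
\]
Summing these inequalities and using~(\ref{eq:layers}) gives $\abs{J_{g+1}} \geq n - \frac{n}{4L} - \frac n2 > 0$.
A path from $X$ to a vertex of $J_{g+1}$ has to begin at $o$, and then it has $g+1>2L$ arcs.
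This is case~(ii).
\end{proof}

\end{document}
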